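\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\si}{\sigma}
\newcommand{\zee}{{\mathbb Z}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\evSU}{\operatorname{evSU}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\frob}{{\rm Frob}}
\newcommand{\alg}{^{\rm alg}}
\newcommand{\perf}{^{\rm perf}}
\newcommand{\sh}{^{\rm sh}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}

\title{Virtual difference ideals beyond the semi-basic case}
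\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatzidakis and Hrushovski proved a dimension theorem for virtual difference ideals, for equations that are algebraic over equations of eventual SU-rank one, all of the same transcendence degree. We remove both hypotheses. For arbitrary finite-dimensional equations, in any characteristic, codimension is subadditive, whether measured by transcendence degree or by eventual SU-rank. The main step is a semicontinuity theorem for the rank of fibres, which also yields the Zilber dichotomy without the use of Zariski geometries. Two examples mark the limits of the result: an intersection can have infinitely many components, though only finitely many through each point, and the theorem is false for infinite-dimensional equations. In the latter case we prove the inequality for minimal prime ideals, which need not be periodic.
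\end{abstract}

\section*{Introduction}

Two subvarieties of a smooth variety meet, if they meet at all, in codimension at most the sum of their codimensions. This \emph{dimension theorem} is a central axiom of Zariski geometries \cite{HZ}. Difference varieties do not satisfy it, since the automorphism $\si$ may permute the components of an intersection, which then carry few solutions. Chatzidakis, Hrushovski and Peterzil \cite{CHP} restored it by admitting solutions for all powers of $\si$ at once. The closed sets of the resulting limit structure are given by \emph{virtual ideals}, and are measured by the eventual SU-rank $\evSU$. A gap in their argument was repaired by Chatzidakis and Hrushovski in \cite{CH}.

The dimension theorem of \cite{CH} (Proposition 2.19 and Corollary 2.20) is, as far as we know, the most general one available. It has two hypotheses. The types must be \emph{semi-basic}, that is, interalgebraic with tuples of realisations of types of eventual rank one; and these rank one types must all have the same transcendence degree $e$. This suffices for the trichotomy, but it excludes towers of equations which do not split. The introduction of \cite{CH} points to limit structures for more general equations as a subject for further study.

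We show that neither hypothesis is needed. Let $P$ and $Q$ be virtual prime ideals in the coordinate ring of any finite-dimensional types. Then each point of $V(P)\cap V(Q)$ lies on a finite, non-zero number of irreducible components $V(I)$, and these satisfy
\begin{align*}
\dim(I)&\geq \dim(P)+\dim(Q)-\dim(0),\\
\evSU(I)&\geq \evSU(P)+\evSU(Q)-\evSU(0).
\end{align*}
This is Theorem \ref{main}. The first inequality is the easier one. It rests on the finiteness of the number of branches through a point, an idea taken from Proposition 2.17 of \cite{CH}. In the setting of \cite{CH} one has $\evSU=\dim/e$, so that the two inequalities coincide. In general the second does not follow from the first. For instance, the first would allow two subvarieties of dimension $2$ and rank $2$ to meet in a single point, inside a variety of dimension $4$ and rank $3$.

To obtain the second we study how fibres can grow under specialization. We prove that a rank one equation can appear as an exceptional fibre only if it is non-orthogonal to a fixed field (Proposition \ref{key}). There are two cases. If no periodic divisor is available, a strong form of purity shows that there is no exceptional fibre at all. Ramification divisors were used in this spirit in \cite{CH99}, in characteristic $0$. If there is a periodic divisor, the graded pieces of its valuation satisfy linear difference equations. This adapts the jet space argument of Pillay and Ziegler \cite{PZ}; the additional work is to prove that these pieces are finite-dimensional when $\si$ is inseparable. The closest earlier result is the canonical base property, proved in \cite{PZ} in characteristic $0$ and by Chatzidakis \cite{C} in all characteristics. It concerns generic points of a family, whereas we must deal with special points of subvarieties of a product. We use neither that property nor the trichotomy. In fact the dichotomy of \cite{CHP} for types of eventual rank one comes out as a corollary.

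One would like two further improvements, and both are false. In the setting of \cite{CH} an intersection has finitely many components in all; this already fails for a tower of two equations of order one (Example \ref{ex1}). One might also hope to drop finite-dimensionality. But for every $d$ there is an irreducible difference variety of transformal dimension $d$ which meets a hyperplane in a single point, even after passing to all powers of $\si$ (Example \ref{ex2}). This is an analogue of Ritt's well-known example in differential algebra \cite{R}. Periodicity is the only obstacle here: for arbitrary types, every minimal prime ideal over $P+Q$ has at least the expected transformal dimension (Theorem \ref{inf}).

\medskip\noindent
{\bf Plan of the paper}. Section 1 fixes the notation. Section 2 contains the local algebra. In section 3 we prove the semicontinuity theorem, and deduce the dimension theorem and the dichotomy. Section 4 gives the examples and treats the infinite-dimensional case.

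\section{Setting and definitions}

\begin{para}{\bf Conventions}.
Difference rings are inversive. We fix a sufficiently saturated existentially closed difference field $K$, and a small algebraically closed difference subfield $k$. Unmarked tensor products are over $k$. We write $p$ for the characteristic exponent and $\frob$ for $x\mapsto x^p$; thus in characteristic $0$ we have $p=1$, and perfect closure does nothing. Transcendence degree is denoted by $\td$, and independence of fields means algebraic independence. If $Y$ is a prime ideal of a ring $A$, then $\kappa(Y)=\Frac(A/Y)$.

An ideal is \emph{periodic} if it is invariant under some $\si^m$, $m\geq1$. Our statements are insensitive to replacing $\si$ by a power, and we do so whenever convenient.
\end{para}

\begin{para}\label{virt}{\bf Virtual ideals} (see section 1 of \cite{CH}).
Let $q_1(x_1),\ldots,q_n(x_n)$ be quantifier-free types over $k$, and let $k(x_i)_{\si^m}$ be the $\si^m$-field generated by a realisation of $q_i$. The \emph{coordinate rings} are
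\begin{align*}
R&=k(x_1)\otimes\cdots\otimes k(x_n)\otimes K,\\
R_{\si^m}&=k(x_1)_{\si^m}\otimes\cdots\otimes k(x_n)_{\si^m}\otimes K.
\end{align*}
A \emph{virtual prime} $P$ is a prime $\si^m$-ideal of $R_{\si^m}$ for some $m$. A tuple $a$ of $K$ belongs to $V(P)$ if, for some multiple $l$ of $m$, the map $x\mapsto a$ extends to a $K$-algebra homomorphism $R_{\si^l}\to K$ which commutes with $\si^l$ and vanishes on $P\cap R_{\si^l}$. By saturation, $V(P)$ has points generic over any small field of definition of $P$. It follows that
\begin{equation}\label{dual}
V(J)\subseteq V(P)\iff J\cap R_{\si^l}\supseteq P\cap R_{\si^l}\ \text{ for all sufficiently divisible } l .
\end{equation}
The \emph{irreducible components} of a set are its maximal subsets of the form $V(J)$, with $J$ a virtual prime.

Until \ref{infdef}, each type is assumed to satisfy (ALG$m$) for some $m$, meaning that $\si^m(a)\in k(a)\alg$ for its realisations $a$. This standing convention of \cite{CH} only normalises the variables: if $\td(k(a)_\si/k)<\infty$, then $(a,\si(a),\ldots,\si^r(a))$ satisfies (ALG$1$) for large $r$. We write $\dim(P)$ and $\evSU(P)$ for the transcendence degree and the eventual SU-rank over $K$ of a generic point of $P$.
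\end{para}

\begin{para}\label{ranks}{\bf Ranks}.
Let $F/E$ be an extension of difference fields of finite transcendence degree. We write $\rk(F/E)$ for its eventual SU-rank, the eventual value of the SU-rank of a transcendence basis in the reducts to $\si^{m!}$. It depends only on the extension, and does not change when $\si$ is replaced by a power; see section 1 of \cite{CHP}. We use the following standard properties.
\begin{enumerate}
\item[(R1)] The rank is additive in towers, is at most $\td$, and vanishes exactly on algebraic extensions.
\item[(R2)] It does not increase under base extension, and is preserved by independent base extension.
\item[(R3)] If $\rk(F/E)=1$ and $L\supseteq E$ is a difference field, lying with $F$ in a common difference field, then $F$ is either independent from $L$ over $E$ or algebraic over $L$.
\item[(R4)] Let $E\subsetneq F$ be algebraically closed. After replacing $\si$ by a power, there are algebraically closed difference fields $E\subseteq B\subseteq G\subseteq (BF)\alg$ such that $\td(B/E)<\infty$, $B$ is independent from $F$ over $E$, and $\rk(G/B)=1$.
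\end{enumerate}
For (R4), pass to a power for which $\rk(F/E)$ is the SU-rank, and use non-orthogonality to a type of SU-rank one (\cite{Wa}, 5.1.12). By additivity this type also has eventual rank one, and $B$ can be shrunk to a canonical base.

The \emph{defect} is $\df=\td-\rk$. It is non-negative and additive in towers.

A rank one extension $F/E$ is \emph{of fixed type} if, in some reduct, it is non-orthogonal to a fixed field. Explicitly: after replacing $\si$ by a power, $F\subseteq L(c)\alg$ for some difference field $L$ independent from $F$ over $E$, and some element $c$ with $\si(c)=\frob^r(c)$, $r\in\zee$. Such an extension has transcendence degree $1$, and so has defect $0$.
\end{para}

\begin{para}{\bf Systems}.
A \emph{system} is a ring $A=F_1\otimes\cdots\otimes F_n$, given with its factors, where the $F_i$ are algebraically closed difference fields of finite transcendence degree over $k$. A \emph{subsystem} is a subring $A'=E_1\otimes\cdots\otimes E_n$, where $k\subseteq E_i\subseteq F_i$ are algebraically closed difference fields. For a prime $Y$ of $A$ we put $Y'=Y\cap A'$ and
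$$\td_Y(A/A')=\td(\kappa(Y)/\kappa(Y')).$$
If $Y$ is periodic, we define $\rk_Y(A/A')$ and $\df_Y(A/A')$ in the same way, and put $\rk(Y)=\rk(\kappa(Y)/k)$. Each $F_i$ embeds in $\kappa(Y)$, but these copies need not be independent.

We call $A'\subseteq A$ a \emph{step} if $E_i=F_i$ for all indices but one, say $j$. The step is \emph{free at $Y$} if $\td_Y(A/A')=\td(F_j/E_j)$, and \emph{algebraic at $Y$} if $\td_Y(A/A')=0$. It has rank one, or is of fixed type, if this is true of $F_j/E_j$. By (R3), a rank one step is free or algebraic at each periodic prime.
\end{para}

\section{Local structure of coordinate rings}

Our rings are not Noetherian, but locally they are close to being so. Let $\cO\to\cO_1$ be a local homomorphism of local rings which is ind-\'etale, i.e., a filtered colimit of \'etale maps. Then $\cO$ and $\cO_1$ have the same strict henselisation. By faithful flatness, if $\cO$ is Noetherian then so is $\cO_1$; the two rings have the same dimension; and $\cO_1$ is normal or regular if $\cO$ is.

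\begin{lem}\label{reg}
Let $L$ be a field. For $i\leq n$, let $E_i$ be a subfield of $L$, and $F_i/E_i$ a field extension of finite transcendence degree $d_i$. Let $C$ be the tensor product over $L$ of the rings $F_i\otimes_{E_i}L$.
\begin{enumerate}
\item Every local ring of $C$ has the same perfect closure, and hence the same spectrum, as a regular local ring.
\item For every prime $Y$ of $C$, $\ \hgt(Y)+\td(\kappa(Y)/L)=\sum d_i$.
\item If $Y,Z$ are primes and $W$ is a minimal prime over $Y+Z$, then $\hgt(W)\leq\hgt(Y)+\hgt(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose transcendence bases $t_i$ of $F_i/E_i$. Let $C^0\subseteq C^s\subseteq C$ be obtained by replacing $F_i$ by $E_i(t_i)$, and by the separable closure of $E_i(t_i)$ in $F_i$, respectively. Then $C^0$ is a localisation of $L[t_1,\ldots,t_n]$, and $C^s$ is a union of finite \'etale $C^0$-algebras. Every element of $C$ has a $p^N$-th power in $C^s$, for some $N$. This gives (1) and (2). Part (3) is Serre's inequality for regular local rings (\cite{S}, Ch.~V, Theorem 3).
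\end{proof}

In particular, for primes $Y\subseteq W$ of a system,
\begin{equation}\label{height}
\hgt(W/Y)=\td(\kappa(Y)/k)-\td(\kappa(W)/k).
\end{equation}

\begin{cor}\label{fibre}
Let $A$ be a system.
\begin{enumerate}
\item If $J$ is a periodic ideal and $\m$ a periodic prime, then the minimal primes over $J$ contained in $\m$ are finite in number, and periodic.
\item Let $A'$ be a subsystem and $Y\subseteq W$ primes of $A$. If $W$ is minimal over $Y+W'A$, then $\td_W(A/A')\geq\td_Y(A/A')$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The space $\spec A_\m$ is Noetherian, and a power of $\si$ permutes the primes in question.

(2) Let $h=\hgt(W'/Y')$. By Lemma \ref{reg}(1) we may use systems of parameters and Krull's height theorem. Choose $f_1,\ldots,f_h$ such that $W'$ is minimal over $Y'+(f_1,\ldots,f_h)$. Then $W$ is minimal over $Y+(f_1,\ldots,f_h)$, so $\hgt(W/Y)\leq h$. Now apply (\ref{height}).
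\end{proof}

\begin{para}{\bf Resolutions}.
Let $A$ be a subsystem of $\hat A=\bigotimes\hat F_i$. For a prime $Y$ of $A$, put $\hat Y=Y\hat A$. Since the $F_i$ are algebraically closed, $\hat Y$ is a prime above $Y$, and in $\kappa(\hat Y)$ each $\hat F_i$ is independent over $F_i$ from the other factors. It is periodic if $Y$ is. The transcendence degree and the rank of $\kappa(\hat Y)/\kappa(Y)$ are $\sum\td(\hat F_i/F_i)$ and $\sum\rk(\hat F_i/F_i)$, and so do not depend on $Y$. In particular $\hgt(\hat W/\hat Y)=\hgt(W/Y)$.

Let $A'$ be a subsystem of $A$. A \emph{resolution} of $A/A'$ is such an $\hat A$, together with a chain of steps
$$A'=A_0\subseteq A_1\subseteq\cdots\subseteq A_N=\hat A,$$
each of which either has rank one, or is free at $\hat Y\cap A_j$ for every prime $Y$ of $A$. Steps of the second kind are called \emph{auxiliary}. Below, we say ``at $\hat Y$'' for ``at $\hat Y\cap A_j$''.
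\end{para}

\begin{lem}\label{res}
After replacing $\si$ by a power:
\begin{enumerate}
\item Every $A/A'$ has a resolution.
\item If $A'\subseteq A$ is a rank one step, then $A/k$ has a resolution whose last step is an independent base extension of the given one. For every $Y$, it is algebraic at $\hat Y$ if and only if the given step is algebraic at $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $i$ and put $G_0=E_i$. If $F_i\not\subseteq G_l$, apply (R4) to $(G_lF_i)\alg/G_l$. We get fields
$$G_l\subseteq B\subseteq G_{l+1}\subseteq(BF_i)\alg,$$
with $B$ independent from $F_i$ over $G_l$ and $\rk(G_{l+1}/B)=1$. The number $\td(G_lF_i/G_l)$ decreases, so we reach some $G_l=\hat F_i$ containing $F_i$. Do this for each factor in turn. In $\kappa(\hat Y)$, the field $B$ is independent from the other factors over $G_lF_i$, hence over $G_l$ by transitivity. So the steps $G_l\subseteq B$ are auxiliary.

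(2) Say the step is $E_n\subseteq F_n$. Take a resolution $\hat A'=\bigotimes \hat E_i$ of $A'/k$. Put $\hat F_i=\hat E_i$ for $i<n$, and let $\hat F_n$ be an algebraic closure of the free amalgam of $\hat E_n$ and $F_n$ over $E_n$. The field $\kappa(\hat Y)$ is algebraic over the compositum of $\kappa(Y)$ and the $\hat E_i$, and has transcendence degree $\sum\td(\hat E_i/E_i)$ over $\kappa(Y)$. Hence $\hat Y\cap\hat A'=Y'\hat A'$, and the residue field of this prime is independent from $\kappa(Y)$ over $\kappa(Y')$. Both assertions follow.
\end{proof}

\medskip\noindent{\bf\large Purity}

\begin{para}\label{germs}{\bf Germs}.
A \emph{germ} is a local domain $S$ admitting a local ind-\'etale homomorphism $\cO_{T,y}\perf\to S$, where $T$ is a normal affine $k$-variety and $y$ is a (possibly non-closed) point of $T$. We call $(T,y)$ a \emph{model} of $S$, and say that $S$ is \emph{smooth} if it has a model with $T$ smooth. \'Etale algebras over a ring correspond to \'etale algebras over its perfect closure. Therefore:
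\begin{enumerate}
\item $S$ is the perfect closure of a Noetherian normal local domain of the same dimension as $\cO_{T,y}$. Its residue field is algebraic over that of $y$.
\item If $\mathfrak q\in\spec S$ lies over $z\in T$, then $S_{\mathfrak q}\sh=(\cO_{T,z}\sh)\perf$.
\item Every finite subset of $S$ lies in the coordinate ring of some model (pass to an \'etale neighbourhood, then to a Frobenius twist).
\end{enumerate}

Let $Y\subseteq W$ be primes of a system $A$, and let $\bar A$ be the integral closure of $A/Y$ in $\kappa(Y)$. Then \emph{$\bar A$ has finitely many primes above $W$, and its localisations at these primes are germs of dimension $\hgt(W/Y)$}. Indeed, let $A^0\subseteq A^s\subseteq A$ be as in the proof of Lemma \ref{reg}. The normalisation $\bar A^0$ of $A^0/(Y\cap A^0)$ is finite over $A^0$, and is a localisation of the coordinate ring of a normal variety. The ring $\bar A^0\otimes_{A^0}A^s$ is finite over $A^s$ and ind-\'etale over $\bar A^0$, hence normal. Finally $\bar A$ is the perfect closure of its quotient by the minimal prime corresponding to $Y$.
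\end{para}

We need the following strengthening of the purity theorems of Zariski--Nagata, van der Waerden and Gabber. It holds in every characteristic; see \cite{St}, Tag 0ECD, and \cite{dJ}.

\begin{thm}\label{purity}
Let $f:T'\to T$ be a morphism of varieties, with $T'$ normal and $T$ smooth. Let $U\subseteq T'$ be the largest open set on which $f$ is \'etale. Then the inclusion $U\to T'$ is an affine morphism.
\end{thm}

\begin{lem}\label{etale}
Let $S_1\subseteq S_2\subseteq S$ be germs, with local inclusions, all invariant under an automorphism $\si$ of $S$. Assume that $\dim S\geq 2$, and that the only periodic primes of $S$ are $0$ and the maximal ideal. If $S_1$ is smooth and $\Frac S_2$ is algebraic over $\Frac S_1$, then $S_2$ is smooth, and its residue field is algebraic over that of $S_1$.
\end{lem}

\begin{proof}
Take a smooth model $(T,y)$ of $S_1$, and a model $(T',y')$ of $S_2$ with $k[T]\subseteq k[T']$. Replace $k[T']$ by its intersection with the separable closure of $k(T)$. This ring is finitely generated and normal, and has the same perfect closure. We may thus assume that $f:T'\to T$ is generically \'etale. Let $\Sigma$ be the preimage in $\spec S$ of the locus where $f$ is not \'etale. It is a proper closed subset.

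We claim that $f$ is \'etale at $z$ if and only if $\cO_{T,f(z)}\sh\to\cO_{T',z}\sh$ becomes an isomorphism on perfect closures. One direction is clear. For the other, the fraction field of $\cO_{T',z}\sh$ is separable over $k(T)$. So it is both separable and purely inseparable over the fraction field of $\cO_{T,f(z)}\sh$, and they are equal. The map is integral and its source is normal, so it is an isomorphism. Hence $f$ is \'etale at $z$.

By the claim and \ref{germs}(2), the set $\Sigma$ depends only on the inclusions $S_1\subseteq S_2\subseteq S$, and is therefore $\si$-invariant. It has finitely many irreducible components, which are then periodic. So $\Sigma$ is empty or consists of the closed point. In the second case the punctured spectrum of $S$ is affine, by Theorem \ref{purity}. This is impossible: by \ref{germs}(1) and since $\dim S\geq2$, its ring of global functions is $S$. So $f$ is \'etale at $y'$, which gives both conclusions.
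\end{proof}

\medskip\noindent{\bf\large Invariant valuations}\\[0.05in]
If $v$ is a real valuation on a domain $D$, let $\gr^\gamma D=D_{\geq\gamma}/D_{>\gamma}$ and $\gr D=\bigoplus_\gamma\gr^\gamma D$. This graded ring is a domain. If $D$ is a field, its part of degree $0$ is the residue field.

\begin{lem}\label{val}
Let $A$ be a system, $Y$ a prime $\si$-ideal, and $\tau=\si\frob^{-r}$ with $r\in\zee$. Let $v$ be a real valuation on $\kappa(Y)$ with $v\circ\tau=v$, which is non-negative on $A$ and has centre $W$. Then any finitely many elements of the residue field of $v$ are algebraic over $\kappa(W)(z)$, for some finite tuple $z$ in $\gr\kappa(Y)$ such that $\tau(z)=Cz$ with $C$ an invertible matrix over $\kappa(W)$.
\end{lem}

\begin{proof}
Let $t_i$ be a transcendence basis of $F_i/k$, and view $t=(t_1,\ldots,t_n)$ in $\kappa(Y)$. Let $D$ be the localisation of $k[\tau^l(t): l\in\zee]$ at the centre of $v$. Let $\n$ be its maximal ideal and $\kappa_0\subseteq\kappa(W)$ its residue field. Then $\tau$ is an automorphism of $D$, and $\kappa(Y)$ is algebraic over $\Frac D$.

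\smallskip\noindent{\bf Claim 1}. $\n/\n^2$ is finite-dimensional over $\kappa_0$.

The valuation is trivial on each $F_i$, so $D$ contains the \emph{fields} $M_i=k(\tau^l(t_i):l\in\zee)$. Since $k$ is perfect and $M_i$ is a union of finitely generated fields of transcendence degree $|t_i|$, we have $\dim\Omega_{M_i/k}\leq|t_i|$. The images of these spaces generate $\Omega_{D/k}$, which is thus a finite $D$-module. As $\kappa_0/k$ is separable, $\n/\n^2$ embeds in $\Omega_{D/k}\otimes_D\kappa_0$ (\cite{M}, Theorems 25.2 and 26.9).

\smallskip\noindent{\bf Claim 2}. There is $\epsilon>0$ such that $v\geq\epsilon$ on $\n$.

For $i\leq j$, let $D_{ij}$ be the localisation of $k[\tau^i(t),\ldots,\tau^j(t)]$ at the centre of $v$. It is Noetherian; call its maximal ideal $\n_{ij}$ and its residue field $\kappa_{ij}$. The degrees $[\kappa_{0,l}:\kappa_{0,l-1}]$ are finite and non-increasing, so they are constant for $l\geq s$, say. If $j-i>s$, then by comparing degrees we see that
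$$\kappa_{i,j-1}\otimes_{\kappa_{j-s,j-1}}\kappa_{j-s,j}$$
is a field. The quotient of $D_{ij}$ by the ideal generated by $\n_{i,j-1}$ and $\n_{j-s,j}$ is a localisation of a quotient of this field. So that ideal is $\n_{ij}$. By induction, $\n$ is generated by the $\tau$-translates of a finite set of generators of $\n_{0,s}$. The claim follows, as $v\circ\tau=v$.

\smallskip
By Claim 2, each ideal $D_{>\gamma}$ contains a power of $\n$. By Claim 1, $D/\n^l$ has finite length for every $l$. So $\gr^\gamma D$ is a finite-dimensional $\kappa_0$-space, on which $\tau$ acts by a semilinear bijection. Every non-zero residue of an element of $\Frac D$ is the ratio of two elements of some $\gr^\gamma D$. The residue field of $\kappa(Y)$ is algebraic over that of $\Frac D$. So we may take for $z$ the union of bases of finitely many of the spaces $\gr^\gamma D$.
\end{proof}

\section{Semicontinuity and the dimension theorem}

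\begin{prop}\label{key}
Let $A'\subseteq A$ be a rank one step, and $Y\subseteq W$ periodic primes of $A$. If the step is algebraic at $Y$ but not at $W$, then it is of fixed type.
\end{prop}

\begin{proof}
We use induction on $h=\hgt(W/Y)\geq1$, for all systems at once. Pass to the resolution of Lemma \ref{res}(2), replacing $Y,W$ by $\hat Y,\hat W$. This preserves $h$ and the hypotheses, and it suffices to prove the conclusion for the new last step. So we have a chain of steps
$$k=A_0\subseteq\cdots\subseteq A_{N-1}=A'\subseteq A_N=A,$$
each of which is free or algebraic at $Y$.

Suppose some periodic prime $U$ lies strictly between $Y$ and $W$. According as the last step is algebraic at $U$ or not, the induction hypothesis applies to $(U,W)$ or to $(Y,U)$. We may therefore assume that there is no such $U$.

Let $Y_j=Y\cap A_j$, and let $\bar A_j$ be the integral closure of $A_j/Y_j$ in $\kappa(Y_j)$. Choose a prime of $\bar A_N$ above $W$. There are only finitely many, so we may assume that it is $\si$-invariant, as are $Y$ and $W$. Localising the $\bar A_j$ at the contractions of this prime gives $\si$-invariant germs
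$$k=S_0\subseteq S_1\subseteq\cdots\subseteq S_N=S,\qquad \dim S=h.$$
Distinct comparable primes of $\bar A_N$ have distinct contractions to $A$. So the only periodic primes of $S$ are $0$ and the maximal ideal.

\smallskip\noindent{\bf Case 1}. $h\geq2$.

We show inductively that each $S_j$ is smooth. If step $j$ is algebraic at $Y$, this is Lemma \ref{etale}. Suppose it is free at $Y$, and given by fields $B\subseteq G$. As $B$ is algebraically closed, $A_j/Y_j=(A_{j-1}/Y_{j-1})\otimes_BG$. Let $t$ be a transcendence basis of $G/B$, so that $G$ is ind-\'etale over $B[t]\perf$. Then $\bar A_{j-1}\otimes_BG$ is normal, hence equal to $\bar A_j$, and $S_j$ is ind-\'etale over $S_{j-1}[t]\perf$. Thus if $T$ is a smooth model of $S_{j-1}$, then $T\times{\mathbb A}^{|t|}$ gives one of $S_j$.

Now apply Lemma \ref{etale} to the last step. The residue field of $S_N$ is algebraic over that of $S_{N-1}$, so the step is algebraic at $W$. This contradiction shows that Case 1 does not occur.

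\smallskip\noindent{\bf Case 2}. $h=1$.

Here $S$ is the perfect closure of a discrete valuation ring. Its valuation $v$ has value group $\zee[1/p]$, so $v\circ\si=p^rv$ for some $r\in\zee$. Thus $\tau=\si\frob^{-r}$ preserves $v$. It acts on the perfect field $\mathcal K=\Frac(\gr\kappa(Y))$, and $\tau\frob^r$ extends the action of $\si$ on $\kappa(W)\subseteq\mathcal K$.

Let the last step be given by $E\subseteq F$, and view $F$ in $\kappa(W)$. Since $\kappa(Y)$ is algebraic over $\kappa(Y')$, the same holds for their residue fields. Lemma \ref{val}, applied to $A'$, therefore shows that $F$ is algebraic over $\kappa(W')(z)$, where $\tau(z)=Cz$ and $C$ is an invertible matrix over $\kappa(W')$. Adjoin to $\mathcal K$ a square matrix $X$ of indeterminates, and set $\tau(X)=CX$. Let $L=\kappa(W')(X)\perf$. The tuple $c=X^{-1}z$ is fixed by $\tau$, and $F\subseteq L(c)\alg$. As the step is free at $W$, the field $F$ is independent from $L$ over $E$.

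Let $i$ be least such that $F\subseteq L(c_1,\ldots,c_i)\alg$. By (R3), $F$ is independent from $L(c_1,\ldots,c_{i-1})$ over $E$. Since $\si(c_i)=\frob^r(c_i)$, the extension $F/E$ is of fixed type.
\end{proof}

\begin{thm}[Semicontinuity]\label{semi}
Let $A'$ be a subsystem of $A$, and $Y\subseteq W$ periodic primes of $A$.
\begin{enumerate}
\item $\df_W(A/A')\leq\df_Y(A/A')$.
\item If $W$ is minimal over $Y+W'A$, then $\rk_W(A/A')\geq\rk_Y(A/A')$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take a resolution $A'=A_0\subseteq\cdots\subseteq A_N=\hat A$. The difference between $\df_{\hat Y}(\hat A/A')$ and $\df_Y(A/A')$ does not depend on $Y$. By additivity, it is then enough to compare the defects of each step at $\hat W$ and at $\hat Y$. For an auxiliary step they are equal. A rank one step of transcendence degree $e$ has defect $e-1$ where it is free, and $0$ where it is algebraic. So the defect can be larger at $\hat W$ only if $e\geq2$ and the step is algebraic at $\hat Y$ but not at $\hat W$. Proposition \ref{key} excludes this.

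(2) Subtract (1) from the inequality of Corollary \ref{fibre}(2).
\end{proof}

\begin{prop}\label{sysdim}
Let $Y,Z,W$ be periodic primes of a system $A=\bigotimes_{i=1}^n F_i$, with $W$ minimal over $Y+Z$. Then
$$\rk(W)\geq\rk(Y)+\rk(Z)-\sum_i\rk(F_i/k).$$
\end{prop}

\begin{proof}
Let $\mu:A\otimes A\to A$ be the multiplication map. The ideal $U_0=Y\otimes A+A\otimes Z$ is a periodic prime of the system $A\otimes A$. It has rank $\rk(Y)+\rk(Z)$, and is contained in $\mu^{-1}(W)$. Let $\Delta_i$ be the kernel of $F_i\otimes F_i\to F_i$. For $i=1,\ldots,n$ in turn, choose a prime $U_i\subseteq\mu^{-1}(W)$ minimal over $U_{i-1}+(\Delta_i)$. It is periodic by Corollary \ref{fibre}(1).

Consider the subsystem $A'=F_i\otimes F_i$. As $\Delta_i$ is a maximal ideal of $A'$, we have $U_i\cap A'=\Delta_i$. Theorem \ref{semi}(2) gives
$$\rk(U_i)-\rk(F_i/k)\ \geq\ \rk(U_{i-1})-\rk(U_{i-1}\cap A')\ \geq\ \rk(U_{i-1})-2\rk(F_i/k).$$
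So $\rk(U_i)\geq\rk(U_{i-1})-\rk(F_i/k)$. Finally, the $\Delta_i$ generate $\ker\mu$, so $U_n=\mu^{-1}(W)$ by the minimality of $W$.
\end{proof}

\begin{thm}[The dimension theorem]\label{main}
Let $R_\si$ be the coordinate ring of arbitrary finite-dimensional types, as in \ref{virt}. Let $P,Q$ be virtual primes and $a\in V(P)\cap V(Q)$. Then $a$ lies on at least one, and on only finitely many, irreducible components of $V(P)\cap V(Q)$. Each such component $V(I)$ satisfies
\begin{align*}
\dim(I)&\geq \dim(P)+\dim(Q)-\dim(0),\\
\evSU(I)&\geq \evSU(P)+\evSU(Q)-\evSU(0).
\end{align*}
\end{thm}

\begin{proof}
Passing to a power, we may assume that the types satisfy (ALG$1$), that $P$ and $Q$ are prime $\si$-ideals of $R_\si$, and that $a=(a_1,\ldots,a_n)$ defines a $\si$-homomorphism $R_\si\to K$ vanishing on both. Let $F_i=k(a_i)\alg\subseteq K$, $A=\bigotimes F_i$ and $A_K=A\otimes K$. Identifying $k(x_i)_\si$ with $k(a_i)_\si$, we have $R\subseteq R_{\si^l}\subseteq A_K$. The ring $A_K$ is flat and integral over these subrings. Let $\m$ be the kernel of the multiplication map $A_K\to K$. Lemma \ref{reg} applies to $A_K$.

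Let $J$ be a virtual prime with $a\in V(J)$. A \emph{branch} of $J$ is a prime $Y\subseteq\m$ of $A_K$ such that $Y\cap R_{\si^l}=J\cap R_{\si^l}$ for all sufficiently divisible $l$. Branches exist by going-down. They are minimal over $(J\cap R)A_K$, so there are finitely many. A power of $\si$ permutes them, so they are periodic. As $\kappa(Y)$ is algebraic over $\kappa(J\cap R)$, its transcendence degree and rank over $K$ are $\dim(J)$ and $\evSU(J)$.

Consider the primes $W\subseteq\m$ which are minimal over $Y+Z$, for some branch $Y$ of $P$ and some branch $Z$ of $Q$. They are finite in number and periodic, and there is at least one. Each is a branch of a virtual prime $I_W=W\cap R_{\si^l}$, and
$$a\in V(I_W)\subseteq V(P)\cap V(Q).$$
Conversely, suppose $a\in V(J)\subseteq V(P)\cap V(Q)$, and let $U$ be a branch of $J$. By (\ref{dual}) and going-down, $U$ contains a branch of $P$ and a branch of $Q$. So it contains one of the primes $W$, and $V(J)\subseteq V(I_W)$. The components through $a$ are therefore the maximal members of the finite family of sets $V(I_W)$.

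The inequality for $\dim(I_W)$ is given by Lemma \ref{reg}(2) and (3). For the other one, fix $Y,Z,W$. Let $F_0\subseteq K$ be the smallest algebraically closed field containing $k$ over which the image of $A$ is independent from $K$ in each of $\kappa(Y),\kappa(Z),\kappa(W)$. It has finite transcendence degree over $k$, and is invariant under a power of $\si$. The ideals $Y,Z,W$ are generated by their contractions $Y_0,Z_0,W_0$ to the system $A\otimes F_0$. Every prime of this system generates a prime of $A_K$, so $W_0$ is minimal over $Y_0+Z_0$. By (R1) and (R2),
$$\rk(Y_0)=\rk(F_0/k)+\evSU(P),$$
and similarly for $Z_0$ and $W_0$. Also $\evSU(0)=\sum_{i\geq1}\rk(F_i/k)$. Apply Proposition \ref{sysdim} to $A\otimes F_0$; the terms $\rk(F_0/k)$ cancel.
\end{proof}

For semi-basic types whose basic types all have dimension $e$, this is Corollary 2.20 of \cite{CH}. The next result is due to \cite{CH99} in characteristic $0$ and to \cite{CHP} in general. Only the proof is new.

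\begin{cor}[The dichotomy]
A type $q$ over $k$ of eventual SU-rank one is either modular, or non-orthogonal in some reduct to a fixed field $\si^m(x)=\frob^r(x)$.
\end{cor}

\begin{proof}
Assume the second alternative fails. Let $b$ be a finite tuple of realisations of $q$, and $H=k(b)_\si\alg$. Let $C\supseteq k$ be the algebraically closed canonical base of $b$ over some extension of $k$. We must show that $C\subseteq H$.

Choose conjugates $H_1,\ldots,H_s$ of $H$ over $C$, independent over $C$, with $C\subseteq(H_1\cdots H_s)\alg$. Let $A'=H^{\otimes s}$ and $A=A'\otimes C$. Let $Y$ be the kernel of the map from $A$ to $H_1\cdots H_sC$, and $W$ the kernel of the multiplication map to $HC$. Since $A/Y$ is the $s$-th tensor power of the ring $H[C]$ over $C$, we have $Y\subseteq W$.

Take the resolution of $A/A'$ constructed in Lemma \ref{res}(1). Its rank one steps are of the form $B\subseteq G\subseteq(BC)\alg$, so they are algebraic at $\hat Y$. They are non-orthogonal to $q$, because $C$ is algebraic over realisations of $q$; so they are not of fixed type. By Proposition \ref{key} they are algebraic at $\hat W$. Hence $\td_W(A/A')=\td_Y(A/A')=0$, that is, $C\subseteq H$.
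\end{proof}

\section{How far the theorem extends}

The finiteness in Theorem \ref{main} is local. For the types considered in \cite{CH} it is global, but this does not persist.

\begin{example}\label{ex1}{\bf Infinitely many components}.
Assume the characteristic is $0$. Let $b,u$ be indeterminates, and $F=k(b,u,s_i:i\in\zee)$, where $s_i^2=b+i$. The extensions $k(b,s_i)$ of $k(b)$ are linearly disjoint. Define
$$\si(b)=b+1,\qquad \si(s_i)=s_{i+1},\qquad\si(u)=u+s_0.$$
The element $\si^m(u)-u=s_0+\cdots+s_{m-1}$ has $2^m$ conjugates over $k(b)$, so it generates $k(b,s_0,\ldots,s_{m-1})$. Hence $F=k(b,u)_{\si^m}$ for every $m$.

Let $q_1$ be the type of $(b,u)$, and $q_2$ the generic type of $\si(y)=y+1$. Then $R_{\si^m}=R_\si=F\otimes k(y)\otimes K$ for all $m$. Choose $\beta\in K$ realising $q_2$, and $\gamma\in K$ with $\gamma^2=\beta$. The ideals $P=(y-b)$ and $Q=(y-\beta)$ are prime $\si$-ideals, both with quotient $F\otimes K$. A prime containing $P+Q$ contains exactly one of the ideals
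$$I_\epsilon=P+Q+\bigl(s_i-\epsilon_i\si^i(\gamma):i\in\zee\bigr),\qquad\epsilon\in\{\pm1\}^\zee.$$
These are prime, with quotient a localisation of $K[u]$, and $\si$ permutes them by shifting $\epsilon$. Thus $V(P)\cap V(Q)$ is the disjoint union of the non-empty sets $V(I_\epsilon)$ with $\epsilon$ periodic, and these are its irreducible components.
\end{example}

\medskip\noindent{\bf\large Infinite-dimensional types}

\begin{para}\label{infdef}
Now let $q_1,\ldots,q_n$ be arbitrary quantifier-free types over $k$, and $x=(x_1,\ldots,x_n)$. For a prime $J$ of $R_\si$ and a finite interval $\Lambda\subset\zee$, let $d_J(\Lambda)$ be the transcendence degree over $K$ of the $\si^l(x)$, $l\in\Lambda$, in $\kappa(J)$. Following the idea of \cite{Wi}, we count degrees of freedom per unit of time:
$$\delta(J)=\liminf_{N\to\infty}\frac{d_J([-N,N])}{2N+1}.$$
For a $\si$-ideal this is the transformal dimension. If $J$ has period $m$, the transcendence degree contributed by each successive block of $m$ transforms is non-increasing, hence eventually constant. So
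\begin{equation}\label{linear}
d_J(\Lambda)=\delta(J)|\Lambda|+O(1)\quad\text{uniformly in $\Lambda$, for $J$ periodic.}
\end{equation}
\end{para}

\begin{thm}\label{inf}
Let $P,Q$ be periodic primes of $R_\si$, and $I$ any minimal prime over $P+Q$. Then $\delta(I)\geq\delta(P)+\delta(Q)-\delta(0)$.
\end{thm}

\begin{proof}
Fix $N$. Let $F_i=k(x_i)_\si$, $E_i=k(\si^l(x_i):|l|>N)$, and $R'=E_1\otimes\cdots\otimes E_n\otimes K$. For a prime $J$ of $R_\si$, put $\rho(J)=\td(\kappa(J)/\kappa(J\cap R'))$. Clearly $\rho(J)\leq d_J([-N,N])$. For large $M$ we also have
$$\rho(J)\geq d_J([-M,M])-d_J([-M,-N-1])-d_J([N+1,M]).$$
By (\ref{linear}), $\rho(J)=(2N+1)\delta(J)+O(1)$ when $J$ is periodic, with an error bounded independently of $N$.

Let $L=\kappa(I\cap R')$. Lemma \ref{reg} applies to $C=R_\si\otimes_{R'}L$, with $\sum d_i=\rho(0)$. Choose minimal primes $P_1$ over $PC$ and $Q_1$ over $QC$, both contained in $IC$. The ring $R_\si$ is a localisation of a finitely generated $R'$-algebra. For any morphism of finite type, the local dimension of the fibres is upper semicontinuous on the source (Chevalley; \cite{EGA}, 13.1.3). Hence
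$$\td(\kappa(P_1)/L)\geq\rho(P),\qquad \td(\kappa(Q_1)/L)\geq\rho(Q).$$
As $IC$ is minimal over $P_1+Q_1$, Lemma \ref{reg} gives $\rho(I)\geq\rho(P)+\rho(Q)-\rho(0)$. Divide by $2N+1$ and let $N$ tend to infinity.
\end{proof}

In the finite-dimensional case, the minimal primes through a point of $V(P)\cap V(Q)$ are periodic. We end by showing that in general no periodic or virtual ideal of the expected dimension need exist. The example uses a monomial map whose eigenvalues have argument incommensurable with $\pi$, a familiar source of irregular behaviour in algebraic dynamics (see \cite{F}).

\begin{example}\label{ex2}{\bf Failure of the virtual dimension theorem}.
The characteristic is arbitrary, and $d\geq2$. Let $\alpha=1+2\sqrt{-1}\in\mathbb C$. Since $\alpha/\bar\alpha$ is not an algebraic integer, it is not a root of unity. Let $K[\Gamma]$ be the group ring of the additive group $\Gamma=\zee[\alpha,\alpha^{-1}]$, with basis $(\xi^\lambda)_{\lambda\in\Gamma}$, and set $\si(\xi^\lambda)=\xi^{\alpha\lambda}$. Write $\xi=\xi^1$. Adjoin transformally independent elements $s_1,\ldots,s_d$ to $\Frac K[\Gamma]$, obtaining a difference field $L$, and put
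$$u=\frac{\xi}{1+\xi^2},\qquad b=(u,\ s_1,\ldots,s_d,\ \xi s_1,\ldots,\xi s_d).$$
Let $X=(z,y_1,\ldots,y_d,y'_1,\ldots,y'_d)$. Let $P\subset K[X]_\si$ be the ideal of $b$, and $Q=(z)_\si$. They have transformal dimensions $d$ and $2d$, in a space of transformal dimension $2d+1$. The expected dimension of the intersection is thus $d-1$. \emph{We claim that $V(P)\cap V(Q)=\{0\}$.}

Note first that for any valuation $v$ on $L$ and any $l$,
\begin{equation}\label{sign}
v(\si^l(u))>0\iff v(\si^l(\xi))\neq0 .
\end{equation}
Take the monomial valuation, trivial on $K$, with $v(\xi^\lambda)={\rm Re}(\lambda)$ and $v(\si^l(s_j))=1+|\alpha|^l$. No power of $\alpha$ is purely imaginary. So all transforms of all coordinates of $b$ have positive value, and the origin is a zero of $P$. It is also a zero of $Q$.

Conversely, let $I$ be a prime $\si^m$-ideal of $K[X]_{\si^m}$ containing $z$ and $P\cap K[X]_{\si^m}$. Choose a valuation $w$ on $L$ which is non-negative on $K[b]_{\si^m}$ and has centre $I$. By (\ref{sign}), all the values $\gamma_l=w(\si^{ml}(\xi))$ are non-zero. The arguments of the numbers $\alpha^{ml}$ are dense in the circle, so $0$ is in the interior of the convex hull of three of them. As they lie in ${\mathbb Q}(\sqrt{-1})$, there is a non-trivial relation $\sum n_l\alpha^{ml}=0$ with integers $n_l\geq0$. Then $\sum n_l\gamma_l=0$, so the $\gamma_l$ take both signs.

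If $\gamma_l>0$, then $w(\si^{ml}(\xi s_j))>w(\si^{ml}(s_j))\geq0$. Hence $\si^{ml}(y'_j)\in I$, and so $y'_j\in I$, for all $j$. In the same way, a negative $\gamma_l$ gives $y_j\in I$ for all $j$. So $I$ is the ideal of the origin, which proves the claim.

Finally, translate $P$ and $Q$ by a point of $K^{2d+1}$ which is transformally generic over $k$. They then survive in the coordinate ring $R_\si$ of the generic type of affine space, which is a localisation of $K[X]_\si$. So finite-dimensionality cannot be dropped from Theorem \ref{main}.
\end{example}

\end{document}
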